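\documentclass[12pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremX}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\Delta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{{\mathbb P}}

\begin{document}

\title[Neighborly fans of toric varieties]{On neighborly fans of \\ smooth complete toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complete toric variety of dimension $n\geqslant4$ whose fan is neighborly. Gretenkort, Kleinschmidt and Sturmfels conjectured that the Picard number of $X$ is at most two. We prove this for every even $n$ and for every odd $n$ other than $5,7,9,11,15,19$; for $n=5$ and $n=7$ it is false. For large $n$ we also determine how neighborly the fan can be when the Picard number is at least three.
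\end{abstract}

\maketitle

\section{Introduction}

A smooth complete toric variety $X$ of dimension $n$ is given by a complete regular fan $\D$, that is, by a subdivision of $\R^n$ into cones spanned by bases of the lattice $\Z^n$. The $r$ rays of $\D$ correspond to the prime invariant divisors, and $p=r-n$ is the Picard number of $X$. The fan is called {\it $k$-neighborly} if any $k$ of its rays span a cone or, equivalently, if any $k$ prime invariant divisors have a common point. It is called {\it neighborly} if this holds for $k=\lfloor n/2\rfloor$.

By the Upper Bound Theorem \cite{McM, St}, neighborly fans have the largest number of maximal cones among complete simplicial fans with given $n$ and $r$. Cyclic polytopes give simplicial examples for all $r>n$. Regular examples are plentiful for $n\leqslant3$, and they exist in every dimension for $p\leqslant2$. In 1990 J.\,Gretenkort, P.\,Kleinschmidt and B.\,Sturmfels \cite{GKS} proved that for $n\geqslant4$ and $p\geqslant3$ a regular fan never has the combinatorial type of a cyclic polytope. They conjectured the same for all neighborly types. In \cite{KSS} a binary code was attached to a regular fan, which bounds the number of rays of a neighborly regular fan in terms of $n$. Smooth complete toric varieties were classified for $p=2$ in \cite{Kl}, for $p=3$ in \cite{Bat, KS}, and for $p=4$ in \cite{CJV}. The last paper contains counterexamples to the conjecture.

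We show that all counterexamples are confined to a few odd dimensions.

\begin{theoremX}
\label{Main}
Let $X$ be a smooth complete toric variety of dimension $n\geqslant4$, where
$$
n\notin\{5,7,9,11,15,19\}.
$$
The fan of $X$ is neighborly if and only if $X$ is $\P^n$ or a toric $\P^a$-bundle over $\P^b$ with $|a-b|\leqslant1$.
\end{theoremX}

In particular, the conjecture holds in every even dimension. It fails for $n=5$ and $n=7$, see Example~\ref{ex_odd}. Our arguments do not decide the four dimensions $9$, $11$, $15$, $19$.

The variety $X$ is not assumed to be projective, so extremal contractions are not available. Instead, for $p\geqslant4$ we obtain two incompatible bounds on $p$. The lower bound comes from counting the relations of the cohomology ring. For $n\geqslant8$ the upper bound comes from the code of \cite{KSS}. For $n=4$ and $n=6$ the code gives too little, and we count invariant curves of positive self-intersection on invariant surfaces. This count breaks down at one kind of fixed point. We exclude such points by showing that each of them produces a Demazure root.

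Theorem~\ref{Betti} restates the result in terms of Betti numbers. Theorem~\ref{Large} shows that in high dimension the fan stays far from being neighborly: for $p\geqslant3$ it is at most $\lfloor(2n+1)/5\rfloor$-neighborly, and this value is attained only for $p=3$.

All varieties are defined over $\mathbb C$.

\section{Preliminaries}
\label{prelim}

{\bf Fans and relations.}
Let $\D$ be a complete regular fan for a lattice $N\cong\Z^n$; we refer to \cite{Fulton} for the basic facts. Let $V\subset N$ be the set of primitive generators of its rays, so that $|V|=r=n+p$. A subset of $V$ is {\it a face} if it is the set of generators of a cone of $\D$. Faces with $n$, $n-1$ and $n-2$ elements are called {\it facets}, {\it walls} and {\it ridges}. A minimal non-face is {\it a primitive collection}. Thus $\D$ is $k$-neighborly if and only if every primitive collection has more than $k$ elements.

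Every point of $N$ is a combination of the elements of a unique face with positive integer coefficients. We call this expression {\it the normal form} of the point.

For a face $\tau$, the cones containing $\tau$ project to a complete regular fan $\D/\tau$ for the lattice $N/\Z\tau$. Its rays correspond bijectively to those $v\in V\smallsetminus\tau$ for which $\tau\cup\{v\}$ is a face.

{\it A relation} is a vector $\theta\in\R^V$ with $\sum\theta_vv=0$. The integer relations form a lattice $\Lambda\cong\Z^p$. Let us put
$$
\theta^+=\{v:\theta_v>0\},\qquad \theta^-=\{v:\theta_v<0\}.
$$

\begin{lemma}
\label{signs}
If $\theta$ is a relation and both $\theta^+$ and $\theta^-$ are faces, then $\theta=0$.
\end{lemma}

\begin{proof}
The point $\sum_{v\in\theta^+}\theta_vv=-\sum_{v\in\theta^-}\theta_vv$ lies in the relative interiors of the cones spanned by $\theta^+$ and by $\theta^-$. Hence these two disjoint sets coincide.
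\end{proof}

For $S\subset V$ let $\beta_S\in\Lambda$ be the relation obtained by subtracting from the expression $\sum_{v\in S}v$ its normal form. If $\tau$ is the face supporting this normal form, then $\beta_S^+=S\smallsetminus\tau$ and $\beta_S^-\subset\tau$.

\begin{lemma}[{\cite[Proposition 3.1]{Bat}}]
\label{primitive}
If $S$ is a primitive collection, then the normal form of $\sum_{v\in S}v$ involves no element of $S$. In other words, $\beta_S^+=S$.
\end{lemma}

\begin{proof}
Since $S$ is not a face, $\beta_S\neq0$. By Lemma~\ref{signs}, the subset $\beta_S^+$ of $S$ is not a face.
\end{proof}

\begin{example}
\label{ex_small}
Let us list the primitive collections for $p\leqslant3$.
\begin{enumerate}
\item If $p=1$, then $X=\P^n$ and $V$ is the only primitive collection.
\item If $p=2$, then $X$ is a toric $\P^a$-bundle over $\P^b$ with $a+b=n$, see \cite{Kl}. There are two primitive collections, with $a+1$ and $b+1$ elements. The fan is neighborly if and only if $|a-b|\leqslant1$.
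\item If $p=3$, there are two possibilities, see \cite[Theorems 5.7 and 6.6]{Bat} and \cite{KS}. Either there are three pairwise disjoint primitive collections, or $V$ is partitioned into five non-empty sets $V_i$, $i\in\Z/5\Z$, and the primitive collections are the sets $V_i\cup V_{i+1}$. All positive values of the numbers $|V_i|$ occur. In both cases some primitive collection has at most $2(n+3)/5$ elements.
\end{enumerate}
\end{example}

{\bf Walls and blocks.}
Let $\sigma$ be a facet and $x\in\sigma$. The wall $\sigma\smallsetminus\{x\}$ lies in exactly one more facet, obtained by replacing $x$ with a vector $x'$. Since both facets are bases of $N$, there is {\it a wall relation}
\begin{equation}
\label{wall}
x+x'+\sum_{y\in\sigma\smallsetminus\{x\}}c(\sigma,x,y)\,y=0,\qquad c(\sigma,x,y)\in\Z.
\end{equation}
Let $\tau=\sigma\smallsetminus\{x,y\}$. In the plane fan $\D/\tau$ the vectors $x$ and $x'$ are the two neighbors of $y$. So $c(\sigma,x,y)$ depends only on $\tau$ and $y$. It is the self-intersection number of the curve corresponding to $y$ on the toric surface defined by $\D/\tau$.

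\begin{lemma}
\label{plane}
If a complete regular plane fan has more than three rays, then at most one of its self-intersection numbers is positive.
\end{lemma}

\begin{proof}
If the number attached to a ray is positive, then the two cones containing this ray cover an angle greater than $\pi$. So two such rays are adjacent, and we may take their generators to be $(1,0)$ and $(0,1)$. Their other neighbors are $u=(-a,-1)$ and $w=(-1,-b)$ respectively, where $a,b\geqslant1$. Moving counterclockwise from $(0,1)$ we meet $w$ no later than $u$. Hence $\det(w,u)=1-ab\geqslant0$. It follows that $u=w$, and there are only three rays.
\end{proof}

\begin{definition}
Two elements $x,y$ of a facet $\sigma$ are {\it equivalent} if $x'=y'$. The equivalence classes are called {\it the blocks} of $\sigma$.
\end{definition}

Distinct elements $x,y$ lie in one block if and only if the plane fan $\D/(\sigma\smallsetminus\{x,y\})$ has three rays. Let $G$ be a block, let $x_0=x'$ for $x\in G$, and let $H=\sigma\smallsetminus G$. Up to a scalar there is only one relation supported on $\sigma\cup\{x_0\}$. So all elements of $G$ have the same wall relation, and it has the form
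\begin{equation}
\label{block}
x_0+\sum_{x\in G}x=\sum_{y\in H}a_yy,\qquad a_y\in\Z.
\end{equation}
The fan $\D/H$ contains the cones spanned by all proper subsets of $G\cup\{x_0\}$. By (\ref{block}) these cones cover the whole space. Hence
\begin{equation}
\label{nonface}
H\cup\{v\}\mbox{ is not a face for } v\in V\smallsetminus(\sigma\cup\{x_0\}).
\end{equation}
In particular, if $n=2k$, $p\geqslant2$ and $\D$ is neighborly, then every block has at most $k$ elements.

\begin{definition}[\cite{Dem}]
A linear form $m\colon N\to\Z$ is {\it a Demazure root} of $\D$ if it equals $-1$ on one element of $V$ and is non-negative on the others.
\end{definition}

{\bf Cohomology and codes.}
Let us put $h_i=\dim H^{2i}(X,\mathbb Q)$ and
$$
s(d)=\binom{d+p-1}{p-1}\mbox{ for } d\geqslant0,\qquad s(d)=0\mbox{ for } d<0.
$$
The ring $H^{2*}(X,\mathbb Q)$ is the quotient of a polynomial ring in $p$ variables by an ideal generated by one form of degree $|S|$ for each primitive collection $S$. We have $h_i=h_{n-i}$, and the numbers of facets and of ridges are
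$$
F=\sum_ih_i,\qquad R=\sum_i\binom i2h_i,
$$
see \cite[Sections 4.5 and 5.2]{Fulton}. In particular, $h_i\leqslant s(i)$, and equality holds if and only if $\D$ is $i$-neighborly.

An {\it $[l,q,\delta]$-code} is a subspace of $\mathbb F_2^l$ of dimension $q$ whose non-zero vectors have at least $\delta$ non-zero coordinates. For $q,\delta\geqslant2$ it gives an $[l-1,q-1,\delta]$-code by shortening and an $[l-1,q,\delta-1]$-code by puncturing. The following observation goes back to \cite{KSS}.

\begin{lemma}
\label{code}
If $\D$ is $k$-neighborly, then there is an $[n+q,q,k+1]$-code for every $1\leqslant q\leqslant p$.
\end{lemma}

\begin{proof}
Any $k$ elements of $V$ are part of a basis of $N$. So the kernel of the surjection $\mathbb F_2^V\to N/2N$ is an $[n+p,p,k+1]$-code, and we shorten it.
\end{proof}

We need three known restrictions on codes. Let $\eta(x)=-x\log_2x-(1-x)\log_2(1-x)$.

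\begin{theorem}
\label{bounds}
\mbox{}
\begin{enumerate}
\item {\rm (The Hamming bound.)} If an $[l,q,2t+1]$-code exists, then $\sum_{i\leqslant t}\binom li\leqslant2^{l-q}$.
\item {\rm (The tables \cite{Br, Gr}.)} There are no codes with the parameters $[20,12,5]$, $[26,16,6]$, $[31,18,7]$, $[42,25,9]$.
\item {\rm (\cite{MRRW}.)} Let $0<\gamma<1/2$. For $[l,q,\delta]$-codes with $\delta\geqslant\gamma l$ and $l\to\infty$ one has
$$
q/l\leqslant\eta\bigl(1/2-\sqrt{\gamma(1-\gamma)}\bigr)+o(1).
$$
\end{enumerate}
\end{theorem}

\section{Main results}
\label{results}

V.\,Batyrev \cite{Bat} conjectured that the number of primitive collections is bounded in terms of $p$. This was proved in \cite{CP}, and \cite{Hos} gives examples with exponential growth. We need an explicit estimate. It follows from a parity argument of the kind used by Minkowski to bound the number of facets of a parallelohedron.

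\begin{lemma}
\label{parity}
There are at most $2^p$ distinct relations of the form $\beta_S$, $S\subset V$. If $\D$ is $k$-neighborly, then
\begin{equation}
\label{hilbert}
s(d)-s(n-d)\leqslant(2^p-1)\,s(d-k-1)\qquad\mbox{for }0\leqslant d\leqslant n.
\end{equation}
\end{lemma}

\begin{proof}
Assume that $\theta=\beta_S-\beta_T$ lies in $2\Lambda$. All coordinates of $\beta_S$ and $\beta_T$ are at most $1$. If $\theta_v>0$, then $\theta_v\geqslant2$, and so $v\in\beta_T^-$. Thus $\theta^+\subset\beta_T^-$ and, similarly, $\theta^-\subset\beta_S^-$. By Lemma~\ref{signs}, $\theta=0$. Since $|\Lambda/2\Lambda|=2^p$, the first claim follows.

We have $\beta_\varnothing=0$, so by Lemma~\ref{primitive} there are at most $2^p-1$ primitive collections. Each of them gives a generator of degree at least $k+1$ of the ideal defining the cohomology ring. Hence $s(d)-h_d\leqslant(2^p-1)s(d-k-1)$. It remains to note that $h_d=h_{n-d}\leqslant s(n-d)$.
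\end{proof}

From now until the end of the proof of Theorem~\ref{Main} the fan $\D$ is neighborly, $k=\lfloor n/2\rfloor\geqslant2$ and $p\geqslant4$. Inequality (\ref{hilbert}) with $d=k+1$ gives $M_n(p)<2^p$, where
$$
M_{2k}(p)=\binom{p+k}{k+1}-\binom{p+k-2}{k-1}=\binom{p+k-2}{k-1}\frac{(p-1)(p+2k)}{k(k+1)},
$$
$$
M_{2k+1}(p)=\binom{p+k}{k+1}-\binom{p+k-1}{k}=\binom{p+k-1}{k+1}.
$$
Note that $M_{2k}(p)\geqslant M_{2k+1}(p)$.

\begin{lemma}
\label{lower}
If $n\geqslant20$, then $p\geqslant3k+2$. For the values of $n$ in the following table we have $p\geqslant q$.
$$
\begin{array}{r|r|r}
n&q&M_n(q-1)\\ \hline
4&5&16\\
6&9&294\\
8&12&2717\\
10&16&35700\\
12&19&319770
\end{array}
\qquad\qquad
\begin{array}{r|r|r}
n&q&M_n(q-1)\\ \hline
13&18&170544\\
14&22&2877875\\
16&26&35937525\\
17&25&20160075\\
18&29&324794316
\end{array}
$$
\end{lemma}

\begin{proof}
The polynomial $M_n(p)$ is a product of linear factors which are positive for $p\geqslant4$. So $\log(M_n(p)/2^p)$ is a concave function of $p\geqslant4$. It is non-negative at $p=4$, because $M_{2k}(4)=(k+2)^2$ and $M_{2k+1}(4)=\binom{k+3}2$, and $k\geqslant6$ in the odd cases. If it is also non-negative at $q-1$, then the inequality $M_n(p)<2^p$ forces $p\geqslant q$.

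In every row of the table $M_n(q-1)\geqslant2^{q-1}$. For $k\geqslant10$ and $q=3k+2$ it suffices to check that $\binom{4k}{k+1}\geqslant2^{3k+1}$. For $k=10$ the left side is $2311801440>2^{31}$. When $k$ grows by one, it is multiplied by
$$
\frac{(4k+4)(4k+3)(4k+2)(4k+1)}{(k+2)(3k+2)(3k+1)\,3k}\geqslant\frac{11}3\Bigl(\frac43\Bigr)^3>8,
$$
and the claim follows by induction.
\end{proof}

The next three lemmas give upper bounds on $p$ for $n=4$ and $n=6$. Consider the triples $(\sigma,x,y)$ with $c(\sigma,x,y)>0$. We give such a triple the weight $1/3$ if $x$ and $y$ lie in one block of $\sigma$, and the weight $1$ otherwise. Let $e(\sigma)$ be the total weight of the triples with first entry $\sigma$.

\begin{lemma}
\label{count}
Let $n=2k$. Then $\sum_\sigma e(\sigma)\leqslant2R$. If the blocks of a facet $\sigma$ have sizes $g_1,g_2,\ldots$, then
$$
e(\sigma)\geqslant\sum_i\Bigl(\frac{g_i(g_i-1)}3+g_i(k-g_i)\Bigr).
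$$
\end{lemma}

\begin{proof}
Let us fix a ridge $\tau$ and consider the triples with $\sigma\smallsetminus\{x,y\}=\tau$. If $\D/\tau$ has three rays, there are six of them, each of weight $1/3$. Otherwise Lemma~\ref{plane} leaves at most one choice of $y$, and then there are two choices of $x$. In both cases the total weight is at most $2$.

Let $x$ lie in a block $G$ of size $g$. By (\ref{block}), the other elements of $G$ give $g-1$ triples $(\sigma,x,y)$ of weight $1/3$. The negative part of relation (\ref{wall}) is a face. By Lemma~\ref{signs}, this relation has at least $k+1$ positive coefficients. Exactly $g+1$ of them belong to $G\cup\{x'\}$, and the others give at least $k-g$ triples of weight $1$.
\end{proof}

The estimate for $e(\sigma)$ is too weak when $\sigma$ consists of two blocks of size $k$. The following lemma restricts the whole fan in terms of a single block of this size.

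\begin{lemma}
\label{root}
Let $n=2k$ and let $G$ be a block of size $k$ in a facet $\sigma=G\cup H$. Assume that $a_z\leqslant0$ in (\ref{block}) for some $z\in H$. Let $m$ be the linear form which equals $-1$ on $z$ and vanishes on $\sigma\smallsetminus\{z\}$. Put $I=G\cup\{x_0\}$ and $t=\sum_{y\in H}y$. Then
\begin{enumerate}
\item $m$ is a Demazure root, and $m(v)>0$ for all $v\in V\smallsetminus(I\cup H)$;
\item the set $V\smallsetminus H$ lies in the linear span of $I$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $m(x_0)=-a_z\geqslant0$, so $m$ is non-negative on $I$. The form $m$ descends to the space of the fan $\D'=\D/(H\smallsetminus\{z\})$. Every point $w$ of this space can be written as
$$
w=\lambda z+\sum_{x\in I}\lambda_xx,\qquad \min_{x\in I}\lambda_x=0.
$$
If $m(w)\leqslant0$, then $\lambda\geqslant0$. Hence the half-space $m\leqslant0$ is covered by the cones of $\D'$ spanned by $z$ and a proper subset of $I$.

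Let $v\in V\smallsetminus(I\cup H)$. The set $(H\smallsetminus\{z\})\cup\{v\}$ has $k$ elements, so it is a face. Thus $v$ defines a ray of $\D'$. This ray lies in none of the cones above, and therefore $m(v)>0$.

(2) For $v\in V\smallsetminus(I\cup H)$ we argue by induction on $m(v)$. By (\ref{nonface}), the set $H\cup\{v\}$ is a non-face with $k+1$ elements, hence a primitive collection. By Lemma~\ref{primitive}, the normal form of $v+t$ involves only elements of $V\smallsetminus H$. The form $m$ is non-negative on them, and $m(v+t)=m(v)-1$. So $m(u)<m(v)$ for each element $u$ involved. Every such $u$ either belongs to $I$ or lies in the required span by the induction hypothesis.
\end{proof}

\begin{lemma}
\label{two_blocks}
Let $n=2k$ and let a facet $\sigma$ consist of two blocks $G$ and $H$ of size $k$, with relations
$$
x_0+\sum_{x\in G}x=\sum_{y\in H}a_yy,\qquad y_0+\sum_{y\in H}y=\sum_{x\in G}b_xx.
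$$
Then $k=2$, and at least one of the numbers $a_y$, $b_x$ is negative.
\end{lemma}

\begin{proof}
The sum of the two relations is
$$
x_0+y_0=\sum_{y\in H}(a_y-1)y+\sum_{x\in G}(b_x-1)x.
$$
Since $\{x_0,y_0\}$ and $\sigma$ are faces, Lemma~\ref{signs} shows that the numbers $a_y$, $b_x$ are not all positive. By symmetry we may assume that $a_z\leqslant0$ for some $z\in H$. So Lemma~\ref{root} applies.

Let $k\geqslant3$. The $k+p\geqslant k+4$ vectors of $V\smallsetminus H$ span a space of dimension at most $k+2$. Hence there is a plane of relations supported on a fixed set of $k+4$ vectors. On the unit circle of this plane consider the closed subsets defined by $|\theta^+|\leqslant k$ and by $|\theta^-|\leqslant k$. They cover the circle, because $k+4\leqslant2k+1$. They are interchanged by $\theta\mapsto-\theta$, so both are non-empty. Since the circle is connected, they have a common point. This contradicts Lemma~\ref{signs}.

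Now let $k=2$, and assume that all four coefficients are non-negative. We write $G=\{x_1,x_2\}$ and $H=\{y_1,y_2\}$ with $y_2=z$. The relations become
$$
x_0+x_1+x_2=ay_1,\qquad y_0+y_1+y_2=b_1x_1+b_2x_2,\qquad a,b_1,b_2\geqslant0.
$$
The root $m$ equals $-1$ on $y_2$, vanishes on $x_0,x_1,x_2,y_1$, and is positive on the rest of $V$. The set $\{y_0,x_1,x_2,y_1\}$ is a facet and $m(y_0)=1$. So every $v\in V$ with $m(v)=1$ has the form
$$
v=y_0+c_1x_1+c_2x_2+cy_1,\qquad c_1,c_2,c\in\Z.
$$
We claim that
\begin{equation}
\label{far}
\min(c_1,c_2)\leqslant-2\quad\mbox{ if } v\neq y_0.
\end{equation}

Indeed, let $v\neq y_0$. By (\ref{nonface}), both $\{v,y_1,y_2\}$ and $\{v,x_1,x_2\}$ are primitive collections. The form $m$ vanishes on $v+y_1+y_2$. By Lemma~\ref{primitive}, the normal form of this point is
$$
v+y_1+y_2=\xi_0x_0+\xi_1x_1+\xi_2x_2.
$$
Here $\min\xi_i=0$, because $\{x_0,x_1,x_2\}$ is not a face by Lemma~\ref{signs}. Comparing coordinates we get $c=a\xi_0\geqslant0$ and $c_i=\xi_i-\xi_0-b_i$ for $i=1,2$. Suppose that $c_1,c_2\geqslant-1$. Then
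$$
v+x_1+x_2=y_0+(c_1+1)x_1+(c_2+1)x_2+cy_1
$$
is a normal form, and Lemma~\ref{primitive} gives $c_1=c_2=-1$. Thus $\xi_i=\xi_0+b_i-1$ for $i=1,2$, and $\min\xi_i=0$ forces $\xi_0\leqslant1$. So $c\leqslant a$, and the equality
$$
v+(a-c)y_1=y_0+x_0
$$
contradicts Lemma~\ref{signs}. This proves (\ref{far}).

Let us pass to the fan $\D'=\D/\{y_1\}$, keeping the same letters for the images of vectors. Now $x_0=-x_1-x_2$. The cones of $\D'$ containing $y_2$ lie in the half-space $m\leqslant0$. So the normal form of the point $y_0-x_1$ in $\D'$ is
$$
y_0-x_1=v+d_0x_0+d_1x_1+d_2x_2,\qquad m(v)=1,\quad d_i\geqslant0.
$$
We have $d_1=0$, since otherwise adding $x_1$ would give a second normal form of $y_0$. Hence $v$ has $(c_1,c_2)=(d_0-1,d_0-d_2)$. By (\ref{far}), there are two possibilities for the point $w=y_0-x_1-x_2$.
\begin{itemize}
\item We have $v=y_0$ and $d_0=d_2=1$. Then $\{y_0,x_0,x_2\}$ is a face of $\D'$, and the normal form of $w$ is $y_0+x_0$.
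\item We have $d_2\geqslant2$. Then the normal form of $w$ is $v+d_0x_0+(d_2-1)x_2$. It involves $x_2$ and does not involve $x_1$.
\end{itemize}
The same alternative holds with $x_1$ and $x_2$ interchanged. The normal form of $w$ is unique, so the first possibility occurs both times. Therefore any two of $x_0,x_1,x_2$ span a cone of $\D'$ together with $y_0$, and also together with $y_2$. These six cones cover the space, so $\D'$ has five rays. But $\D$ is $2$-neighborly, so $\D'$ has $r-1\geqslant7$ rays, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Example~\ref{ex_small}, the varieties in the statement are exactly those with a neighborly fan and $p\leqslant2$. A neighborly fan with $p=3$ satisfies $\lfloor n/2\rfloor+1\leqslant2(n+3)/5$, which for $n\geqslant4$ means $n=5$ or $n=7$. It remains to exclude neighborly fans with $p\geqslant4$.

{\it The case $n=4$.} By Lemma~\ref{count}, a facet with blocks of sizes $1,1,1,1$ has $e(\sigma)\geqslant4$, and a facet with blocks of sizes $2,1,1$ has $e(\sigma)\geqslant8/3$. For the sizes $2,2$ the negative coefficient of Lemma~\ref{two_blocks} gives two triples of weight $1$, so $e(\sigma)\geqslant4/3+2$. Hence $8F/3\leqslant2R$. Here $F=r(r-3)/2$ and $R=r(r-1)/2$, so $r\leqslant9$. By Lemma~\ref{lower}, we get $r=9$ and $p=5$.

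There are $2F=54$ walls, so there are $\binom93-54=30$ primitive collections with three elements. Together with $\beta_\varnothing$ they give $31$ distinct relations $\beta_S$. By Lemma~\ref{parity}, at most one relation $\beta_S$ has $|\beta_S^+|\geqslant4$. On the other hand, $|\beta_S^+|\geqslant4$ and $\beta_S^+\subset S$ for every subset $S$ with eight elements. Thus all these subsets have a common element, which is absurd.

{\it The case $n=6$.} In the estimate of Lemma~\ref{count}, blocks of sizes $1$, $2$, $3$ contribute $2$, $8/3$, $2$ respectively. By Lemma~\ref{two_blocks}, every facet has at least three blocks. If there are exactly three, their sizes are $3,2,1$ or $2,2,2$. So $e(\sigma)\geqslant20/3$ for every facet, and $10F\leqslant3R$. We have
$$
F=2+2p+2s(2)+s(3),\qquad R=15+10p+7s(2)+3s(3),
$$
and therefore
$$
10F-3R=\binom{p+1}3-10p-25.
$$
The right side equals $5$ for $p=9$ and increases for $p\geqslant9$. Hence $p\leqslant8$, contrary to Lemma~\ref{lower}.

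{\it The case $8\leqslant n\leqslant18$.} Lemmas~\ref{code} and \ref{lower} give an $[n+q,q,k+1]$-code. For $n=8,10,13,17$ its parameters are those excluded by Theorem~\ref{bounds}(2). For $n=14$ it is a $[36,22,8]$-code, and by puncturing and shortening we obtain a $[31,18,7]$-code again. For $n=12,16,18$ we obtain codes $[31,19,7]$, $[42,26,9]$ and, after puncturing, $[46,29,9]$. They violate the Hamming bound, since
$$
\binom{31}3=4495>2^{12},\quad \binom{42}4=111930>2^{16},\quad \binom{46}4=163185>2^{17}.
$$

{\it The case $n\geqslant20$.} Lemmas~\ref{code} and \ref{lower} give a $[5k+3,3k+2,k+1]$-code; for even $n$ we append a zero coordinate. Let $j=\lfloor k/2\rfloor\geqslant5$. We apply the Hamming bound, after puncturing if $k$ is odd. It yields
$$
\binom{10j+3}j\leqslant2^{4j+1}\quad\mbox{ if } k=2j,
$$
$$
\binom{10j+8}j=\binom{10j+7}j+\binom{10j+7}{j-1}\leqslant2^{4j+2}\quad\mbox{ if } k=2j+1.
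$$
Both inequalities fail for $j=5$, because $\binom{53}5=2869685>2^{21}$ and $\binom{58}5=4582116>2^{22}$. For $l=10j+3$ or $l=10j+8$ we have
$$
\binom{l+10}{j+1}\Big/\binom lj\geqslant\frac{l+10}{j+1}\Bigl(1+\frac9l\Bigr)^j\geqslant10\Bigl(1+\frac{45}{58}\Bigr)>16.
$$
So they fail for all $j\geqslant5$.
\end{proof}

\begin{example}
\label{ex_odd}
Let us return to the fans of Example~\ref{ex_small}(3) with five primitive collections.
\begin{enumerate}
\item For the sizes $|V_i|=1,2,1,2,2$ we get a $2$-neighborly fan with $n=5$.
\item For the sizes $2,2,2,2,2$ we get a $3$-neighborly fan with $n=7$. So Theorem~\ref{Main} does not extend to $n=5$ and $n=7$.
\item For any $n\geqslant2$ put $r=n+3$ and $|V_i|=\lfloor(i+1)r/5\rfloor-\lfloor ir/5\rfloor$. Every primitive collection has at least $\lfloor2r/5\rfloor$ elements, so the fan is $\lfloor(2n+1)/5\rfloor$-neighborly.
\end{enumerate}
\end{example}

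\begin{theorem}
\label{Betti}
Let $n$ be as in Theorem~\ref{Main} and $k=\lfloor n/2\rfloor$. Let $X$ be a smooth complete toric variety of dimension $n$ and Picard number $p\geqslant3$. Then
$$
\dim H^{2k}(X,\mathbb Q)<\binom{p+k-1}k,
$$
and the Euler characteristic of $X$ is less than the number of facets of the cyclic $n$-polytope with $n+p$ vertices.
\end{theorem}

\begin{proof}
By Theorem~\ref{Main}, the fan is not $k$-neighborly, so $h_k<s(k)$. The Euler characteristic equals $\sum_ih_i$, where $h_i\leqslant s(\min(i,n-i))$. The cyclic polytope has $\sum_{i=0}^ns(\min(i,n-i))$ facets, see \cite{McM}.
\end{proof}

\begin{theorem}
\label{Large}
There is a number $n_0$ such that every complete regular fan with $n\geqslant n_0$ and $p\geqslant4$ has a primitive collection with fewer than $2n/5$ elements. Consequently, for $n\geqslant n_0$ a $k$-neighborly complete regular fan with $p\geqslant3$ exists if and only if
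$$
k\leqslant\Bigl\lfloor\frac{2n+1}5\Bigr\rfloor,
$$
and equality is possible only for $p=3$.
\end{theorem}

\begin{proof}
Assume that $n$ is large, $p\geqslant4$, and all primitive collections have at least $K=\lceil2n/5\rceil$ elements. Put $q=\lfloor2n/3\rfloor$. If $p\geqslant q$, then Lemma~\ref{code} gives an $[n+q,q,K]$-code. Here $K\geqslant\gamma(n+q)$ for $\gamma=6/25$, and $q/(n+q)$ tends to $2/5$. This contradicts Theorem~\ref{bounds}(3), since
$$
\eta\bigl(1/2-\sqrt{\gamma(1-\gamma)}\bigr)=0.376\ldots<2/5.
$$
Hence $p<q$.

Let us put $d=\lceil13n/25\rceil$, so that $d-K=3n/25+O(1)$. For an integer $j\geqslant4$ let
$$
f(j)=2^{-j}\prod_{i=1}^{j-1}\frac{d+i}{d-K+i}.
$$
Then $f(p)=s(d)/(2^ps(d-K))$, and inequality (\ref{hilbert}) gives
$$
f(p)\Bigl(1-\frac{s(n-d)}{s(d)}\Bigr)<1.
$$
Since $p\geqslant4$ and $n-d<d$, we have
$$
\frac{s(n-d)}{s(d)}\leqslant\prod_{i=1}^3\frac{n-d+i}{d+i}=\Bigl(\frac{12}{13}\Bigr)^3+o(1)<\frac45.
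$$
Therefore $f(p)<5$.

The ratios $f(j+1)/f(j)$ decrease, so $f(p)\geqslant\min(f(4),f(q))$. As $n\to\infty$, the number $f(4)$ tends to $(13/3)^3/16>5$. Let $\varphi(x)=(x+2/3)\,\eta\bigl(x/(x+2/3)\bigr)$. By Stirling's formula,
$$
\frac1n\log_2f(q)\to\varphi\Bigl(\frac{13}{25}\Bigr)-\varphi\Bigl(\frac3{25}\Bigr)-\frac23.
$$
This limit is positive, because $\varphi(13/25)>1.173$ and $\varphi(3/25)<0.485$. So $f(p)>5$ for large $n$. None of the estimates depends on $p$, and the contradiction proves the first claim.

We have $\lfloor2(n+3)/5\rfloor>2n/5$. So the second claim follows from the first one together with Examples~\ref{ex_small}(3) and \ref{ex_odd}(3).
\end{proof}

\end{document}
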